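\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open question}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{\mathfrak a}
\newcommand{\sP}{\mathsf P}
\newcommand{\neck}{\mathsf{neck}}
\newcommand{\last}{\mathsf{last}}

\title{Returns and Bottlenecks for Self-Avoiding Walks on the UIPQ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluing $k$ independent uniform infinite half-plane quadrangulations around a point produces a quadrangulation of the plane with $k$ self-avoiding arms. For $k=1,2$ these are the annealed self-avoiding walks that Caraceni and Curien proved to be diffusive. We determine both tails of the displacement. In particular, the $n$-th vertex of an arm lies within distance $r\le\sqrt n$ of the origin with probability of order $(r/\sqrt n)^5$. We also show that a bottleneck of radius $\rho$ surrounds the origin at distance at least $r$ with probability of order $(\rho/r)^{3k}$. The number of arms can therefore be recovered from the quasi-isometry class of the undecorated lattice. This proves the conjecture of Caraceni and Curien that the UIPQ and its one-sided and two-sided versions have mutually singular laws, and extends it to every $k$.
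\end{abstract}

\section*{Introduction}

Weighting a random quadrangulation by its number of self-avoiding walks changes its law without changing its growth exponent. In this paper we measure the change, and we describe precisely how the walk moves away from its starting point.

\medskip
\textsc{Gluings.} Let $\Q_\infty$ be the Uniform Infinite Planar Quadrangulation (UIPQ). Fix $k\ge1$ and take independent uniform infinite half-plane quadrangulations with a simple boundary (UIHPQs) $\HH_1,\dots,\HH_k$. The origin cuts each boundary into a left and a right ray. Glue the left ray of $\HH_a$ to the right ray of $\HH_{a-1}$ for every $a$ modulo $k$. The result is a quadrangulation of the plane $\Q^{(k)}$, with origin $o$ and graph distance $d$. The seams are $k$ self-avoiding paths $(\sP^a_t)_{t\ge0}$ which meet only at $o$. We call them the \emph{arms} and write $\sP_t=\sP^1_t$.

The lattices $\Q^{(1)}$ and $\Q^{(2)}$ are the maps $\Q^\rightarrow_\infty$ and $\Q^\leftrightarrow_\infty$ of Caraceni and Curien \cite{CC}, that is, the local limits of quadrangulations carrying a one-sided or a two-sided self-avoiding walk. Polymers with more arms on random lattices go back to Duplantier and Kostov \cite{DK}.

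\medskip
\textsc{Results.} It is proved in \cite[Theorem 1]{CC} that $d(o,\sP_n)/\sqrt n$ is bounded away from $0$ and $\infty$ in probability when $k=1,2$. Gwynne and Miller \cite{GM1} then obtained the scaling limit of these two models. Their moment estimates also give the second upper bound in (i) below with any exponent smaller than $3$. Our first result gives the exact orders. Put $\last(r)=\sup\{n: d(o,\sP_n)\le r\}$.

\begin{theorem}[Sharp diffusivity]\label{t:disp}
The following hold in $\Q^{(k)}$ for every $k\ge1$.
\begin{itemize}
\item[(i)] For $2\le r\le\sqrt n$,
\[
\P\big(d(o,\sP_n)\le r\big)\asymp\Big(\frac r{\sqrt n}\Big)^5
\quad\text{and}\quad
\P\big(\last(r)\ge n\big)\asymp\Big(\frac r{\sqrt n}\Big)^3 .
\]
\item[(ii)] For $\sqrt n\le r\le cn$ we have $e^{-Cr^2/n}\le\P(d(o,\sP_n)\ge r)\le Ce^{-cr^2/n}$.
\item[(iii)] Almost surely, $\limsup_{r\to\infty}f(r)^2\,\last(r)/r^2$ equals $\infty$ if $\sum_jf(2^j)^3=\infty$, and $0$ otherwise.
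\end{itemize}
\end{theorem}

\noindent\textbf{Notation:} The letters $c,C$ denote positive constants depending only on $k$, and $x\asymp y$ means $cy\le x\le Cy$. The function $f:[1,\infty)\to(0,1]$ is any nonincreasing function.

\medskip
These are the exponents of a five-dimensional Bessel process, which describes distances along the boundary of a single UIHPQ \cite{CCh}. Paths that cross the seam, however often, thus leave the exponents unchanged.

The number of arms does show up in another statistic. In an infinite, connected, locally finite graph $G$ with origin $o$, a set of vertices is \emph{separating} if it meets every infinite self-avoiding path from $o$. Let $\neck(r)$ be the smallest radius of a separating ball whose centre is at distance at least $r$ from $o$.

\begin{theorem}[Bottlenecks]\label{t:neck}
The following hold in $\Q^{(k)}$ for every $k\ge1$.
\begin{itemize}
\item[(i)] For $C\le\rho\le r$ we have $\P(\neck(r)\le\rho)\asymp(\rho/r)^{3k}$.
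\item[(ii)] Almost surely, $\liminf_{r\to\infty}\neck(r)/(rf(r))$ equals $0$ if $\sum_jf(2^j)^{3k}=\infty$, and $\infty$ otherwise.
\end{itemize}
\end{theorem}

Without arms, the exponent for short separating cycles is $2$. Le Gall and Leh\'ericy \cite{LL} proved the upper bound in the UIPQ for every smaller exponent, and Riera \cite{R} obtained sharp bounds and an integral test in the Brownian plane. This suggests comparing the lattices through
\[
\beta(G)=\limsup_{r\to\infty}\frac{\log\big(r/(1+\neck(r))\big)}{\log\log r}.
\]

\begin{theorem}[The lattice determines its number of arms]\label{t:sing}
The quantity $\beta$ does not depend on the origin and is invariant under quasi-isometries. Almost surely $\beta(\Q^{(k)})=1/(3k)$ and $\beta(\Q_\infty)\ge1/2$. Hence the laws of $\Q_\infty,\Q^{(1)},\Q^{(2)},\dots$ are pairwise singular, and under any coupling, almost surely no two of these graphs are quasi-isometric.
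\end{theorem}

The singularity of $\Q_\infty$ and $\Q^\leftrightarrow_\infty$ is \cite[Theorem 3]{CC}. The two pairs involving $\Q_\infty^\rightarrow$ complete \cite[Conjecture 1]{CC}. The pair $(\Q_\infty,\Q^\rightarrow_\infty)$ also answers a question of Curien and Miermont \cite[Section 5.2]{CM}.

\medskip
\textsc{Techniques.} All the polynomial upper bounds come from one surgery. We reveal the neighbourhood of a piece of an arm, without filling in the holes it creates. It leaves gaps along the arms, and we shorten each long gap to a standard length. Planarity lets us assign a different hole to each gap, so that a gap of length $g$ costs a factor $g^{-5/2}$. The shortened configurations are then controlled with the fences of \cite{CC}. The lower bounds come from explicit peeling strategies.

\medskip
\noindent\textbf{Remark:} It is suggested in \cite{CC} that the conjecture could be approached by identifying the scaling limits with quantum cones \cite{GM1,GM2}. We use neither the scaling limits of the glued maps nor Liouville quantum gravity. The exponents $2,3,6$ are $3/2$ times the weights $4/3,2,4$ of the cones in question.

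\section{Peeling with several holes}

\subsection{Holes and their weights}

All boundaries are simple, and the perimeter is the number of boundary edges. For $p\ge1$ set
\[
w(2p)=2\Big(\frac4{27}\Big)^p\frac{(3p-3)!}{p!\,(2p-1)!},\qquad
h(2p)=\Big(\frac4{27}\Big)^p\frac{(3p)!}{p!\,(2p-1)!}.
\]
In the notation of \cite[Section 1.1]{CC}, $w(2p)=(2/9)^pZ(p)$ and $h(2p)$ is proportional to $(2/9)^pC_p$. The formulas show that $w$ is decreasing and that, for even $p$,
\begin{equation}\label{e:wh}
w(p)\asymp p^{-5/2},\quad h(p)\asymp p^{1/2},\quad
\frac{w(p+2)}{w(p)}=1+O(p^{-1}),\quad\frac{h(p+2)}{h(p)}=1+\frac1p+O(p^{-2}).
\end{equation}

An exploration reveals quadrangles one at a time. A vertex is \emph{touched} if it belongs to a revealed quadrangle. The unexplored part consists of \emph{holes} of three kinds: a \emph{disk} is a Boltzmann quadrangulation of a $p$-gon, a \emph{half-plane} is a UIHPQ, and a \emph{plane} is a UIPQ of a $p$-gon. Their \emph{weights} $W$ are $w(p)$, $1$ and $h(p)$ respectively. In $\Q^{(k)}$ the arms are known from the start, so the initial holes are $\HH_1,\dots,\HH_k$. Finite holes are not filled in unless we say so.

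Peeling a boundary edge of a hole reveals the quadrangle on that edge. The \emph{outcome} specifies, for each of the two other corners, whether it is a new vertex or where it is attached to the boundary. It replaces the hole by one, two or three \emph{children}, and increases the total perimeter by $2$. In a plane it also specifies which child is infinite. The spatial Markov property \cite{A,AC,BC,CM} says that an outcome has probability
\begin{equation}\label{e:step}
\frac38\cdot\frac{\prod_{\text{children}}W(\text{child})}{W(\text{hole})},
\end{equation}
and that, given the past, the holes are independent with the laws just listed. There is one further outcome: a disk of perimeter $2$ is found to be empty with probability $(2/9)/w(2)$.

We use three more known facts about a half-plane with boundary $(x_i)_{i\in\mathbb Z}$.
\begin{itemize}
\item[(F1)] Let $\nu(j)$ be the probability that the finite children created by one step have total perimeter $j$. Then $\nu(j)\le C(1+j)^{-5/2}$ and $\sum_jj\nu(j)=2$ \cite[Section 2.3]{AC}. We call $2-j$ the \emph{perimeter variation} of the infinite hole.
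\item[(F2)] The variables $d(x_0,x_n)/\sqrt n$, $n\ge1$, are tight \cite[Proposition 6.1]{CCh}.
\item[(F3)] Consider all faces having a vertex in a given finite boundary arc. The probability that they reach a boundary vertex at least $n$ steps beyond the arc is at most $Cn^{-1/2}$, whatever the length of the arc \cite[Sections 2.1 and 2.2]{CC}.
\end{itemize}

\subsection{Explorations in stages}

An exploration proceeds \emph{in stages} if each stage begins by declaring \emph{active} a finite set of vertices on the boundaries of the holes, and each of its steps peels the edge to the right of an active corner of a hole.

The main example is the \emph{ball exploration} of radius $\ell$ from a finite set $V$ of boundary vertices. In stage $s=0,\dots,\ell$ the active vertices are those at distance $s$ from $V$, and the stage lasts until no hole has an active corner. For $s\ge1$ these vertices are known in time, being neighbours of those of the previous stage. At the end we have revealed exactly the faces with a vertex within distance $\ell$ of $V$.

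Fix $M\le\infty$ and declare some of the initial half-planes \emph{tracked}. A child of a tracked hole is tracked if it is infinite or has perimeter at least $M$. No other hole is tracked. Let $S$ start from $0$ and, at each step in a tracked hole, increase by $2$ minus the total perimeter of the untracked children. If $M=\infty$, then $S$ is the accumulated perimeter variation.

\begin{lemma}[Growth of the perimeter]\label{l:per}
There is an absolute constant $\kappa$ with the following property. Let $B\ge x>0$, $\rho\ge1$ and $M\ge(2\kappa\rho B/x)^2$. The probability that $S$ reaches $x$ during the first $\rho$ stages, before any stage has begun with more than $B$ active corners in tracked holes, is at most
\[
\exp\Big(-\frac{x^3}{8\kappa^2\rho^2B^2}\Big).
\]
If we start instead from a plane of perimeter $p$, with $M=\infty$ and $x$ even, the same bound holds with an extra factor $h(p+x)/h(p)$.
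\end{lemma}

\begin{proof}
Put $\theta=(x/(2\kappa\rho B))^2$ and $a=\kappa\theta^{3/2}$. Then $\theta\le\kappa^{-2}$, $a\le1$ and $M\ge1/\theta$. Let $I$ be the current number of active corners in tracked holes. Steps in untracked holes change neither $S$ nor $I$. Consider a step in a tracked hole of perimeter $p\in[1/\theta,\infty]$. We always have $\Delta S\le2$ and $\Delta I\le2$.

Call the outcome small if the children other than the largest have total perimeter $j\le J=1/(4\theta)$. The largest child has perimeter at least $p/3$, so by \eqref{e:step} an outcome has probability at most $C$ times the product of the weights of the other children. A bounded number of outcomes correspond to each choice of their perimeters. The outcomes that are not small therefore have total probability $O(\theta^{3/2})$.

The small outcomes are the same as in a half-plane. For finite $p$ their probabilities are multiplied by $w(p+2-j)/w(p)=1+O(\theta(1+j))$. They satisfy $\Delta S\le2-j$ and $\Delta I\le0$, since only the largest child can be tracked. In one of them, the quadrangle joins the active vertex to its left neighbour and has a new fourth vertex, which cuts off the active corner in a $2$-gon. This outcome has $j=2$, $\Delta I\le-1$ and probability $\frac38w(2)=\frac19$. Thus, given the past,
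\[
\E[e^{\theta\Delta S+a\Delta I}]-1\le
\theta\sum_{j\le J}\nu(j)(2-j)+C\theta^2\sum_{j\le J}\nu(j)(1+j)^2+C\theta^{3/2}-\frac{1-e^{-a}}9 .
\]
By (F1) the first three terms are $O(\theta^{3/2})$, with a constant independent of $\kappa$. The right side is therefore nonpositive if $\kappa$ is large.

Let $s$ be the number of stages begun so far. The process $U=\exp(\theta S+aI-aBs)$ does not increase when a stage begins with $I\le B$. Stopped before any other kind of stage, it is a supermartingale started from $1$. On the event in the statement it reaches $\exp(\theta x-a\rho B)=e^{\theta x/2}$, and the maximal inequality gives the bound.

The outcomes in a plane form a subset of those in a half-plane. By \eqref{e:step}, $U/h(p+S)$ is then a supermartingale, which gives the last assertion.
\end{proof}

\subsection{Fences}\label{s:fences}

The following construction is that of \cite[Section 2]{CC}; see also \cite{GM1}. Take $q\le\max(k,2)$ independent half-planes, each with a marked boundary arc of length at most $L$. The $2q$ rays extending the arcs may be glued in pairs, starting from the ends of the arcs. The union of the marked arcs is the current \emph{fence}.

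A stage activates the vertices of the fence, and peels the infinite holes until they have no active corner. We then advance the starting point of each ray to its farthest vertex touched from either side. The boundary arcs of the infinite holes between these points form the next fence. Successive fences are disjoint and nested. Consequently, a path from the initial fence to a vertex of the infinite holes left after $\rho$ stages has length at least $\rho$.

\begin{lemma}\label{l:fence}
During $\rho$ stages, let $D$ be the largest total advance of a ray, and let $S^*$ be the largest value reached by the accumulated perimeter variation of any one half-plane. For $x\ge1$,
\[
\P(D>x)\le C\rho x^{-1/2},\qquad\P(D>x\text{ or }S^*\ge x)\le C\rho(L+x)x^{-3/2}.
\]
Outside the second event, all marked arcs have length at most $L+3x$.
\end{lemma}

\begin{proof}
By (F3), the largest advance in one stage, truncated at $x$, has conditional mean at most $C\sqrt x$. Markov's inequality gives the first bound. The length of a marked arc is its initial length, plus the perimeter variation, plus the advances of its two rays. This proves the last assertion. For the second bound, apply Lemma \ref{l:per} to each half-plane with $M=\infty$ and $B=L+4x$, and use $e^{-y^2}\le1/y$.
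\end{proof}

We shall also build fences in other holes. Suppose the marked arcs lie in the interiors of disjoint boundary paths $J_1,\dots,J_q$ of some holes, which need not be distinct. Run the same procedure, with the child containing the two end edges of $J_i$ in the role of the infinite hole. A step is allowed if all its attachments lie on the path that has evolved from the $J_i$ being peeled, strictly between its ends. In a plane we also require the child containing the end edges to be the infinite one. At the first step that is not allowed, we \emph{abandon} the run.

By \eqref{e:step}, a run that is not abandoned has the same probability as in independent half-planes, multiplied by
\begin{equation}\label{e:RN}
\prod_{\text{holes involved}}\frac{\text{final weight}}{\text{initial weight}} .
\end{equation}
Given the run, the disks that it cuts off have the same law in both settings. This way of comparing a disk with a half-plane is used in \cite{GM3}.

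\subsection{Distances along a boundary}

\begin{lemma}\label{l:dist}
Let $x_0,\dots,x_n$ be a boundary path of a hole of any kind, and let $d$ be the distance inside this hole. Then
\[
\P(d(x_0,x_n)\ge r)\le Ce^{-cr^2/n},\qquad
\E\Big[\max_{t\le n}d(x_0,x_t)^q\Big]\le C_qn^{q/2}\quad\text{for all }q\ge1 .
\]
\end{lemma}

\begin{proof}
We first find $C_1,K_1\ge1$ such that
\begin{equation}\label{e:half}
\P(d(x_0,x_m)\le C_1\sqrt m)\ge1/2\quad\text{whenever the perimeter is at least }K_1m.
\end{equation}
By (F2), choose $C_1$ so that this event has probability at least $0.9$ in a half-plane. Build $\lfloor C_1\sqrt m\rfloor+1$ fences around the arc $x_0,\dots,x_m$. The event is determined by this run and the disks it cuts off. By Lemma \ref{l:fence}, for a large constant $K_0$ we have $D,S^*\le K_0m$ with probability at least $0.9$. The perimeter variation then has absolute value at most $3K_0m$. For large $K_1$ such a run fits in the hole, and \eqref{e:RN} is at least $0.9$ by \eqref{e:wh}. Since $0.9\times0.8>1/2$, this proves \eqref{e:half}.

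Fix an integer $m\ge1$. We move a marker from $x_0$ towards $x_n$. Let $n'$ be the length of the remaining path. While $n'\ge K_1$, put $\mu=\min(m,\lfloor n'/K_1\rfloor)$ and explore the ball of radius $\lfloor C_1\sqrt\mu\rfloor$ around the marker, inside the hole bordered by the remaining path. Then move the marker to the last touched vertex of the path. The rest of the path again borders a single hole. The move has length at most $C_2\sqrt\mu$, where $C_2=C_1+2$. By \eqref{e:half}, it decreases $n'$ by at least $\mu$ with conditional probability at least $1/2$.

For a large constant $C_3$, such a decrease lowers $\Phi(n')=C_3(n'/\sqrt m+\sqrt{n'})$ by at least $4C_2\sqrt\mu$. Put $\lambda=1/(2C_2\sqrt m)$. Since $e^y+e^{-3y}\le2$ on $[0,1/2]$, the process
\[
\exp\big(\lambda(\text{distance travelled}+\Phi(n'))\big)
\]
is a supermartingale. Hence $\P(d(x_0,x_n)\ge r)\le\exp(-\lambda(r-K_1-\Phi(n)))$. For $C\sqrt n\le r\le n$, the choice $m=\lceil(4C_3n/r)^2\rceil$ gives the first bound. For other $r$ it is trivial.

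Finally, split $[0,t]$ into dyadic intervals of distinct lengths. For $q>2$, the $L^q$ norm of the maximum is then at most $C_q\sum_{2^j\le n}(n/2^j)^{1/q}2^{j/2}=O(\sqrt n)$.
\end{proof}

\section{Shortening the gaps}

Fix an integer $\ell\ge1$ and a large even integer $K$, and set $M=K\ell^2$. Until $K$ is chosen, constants do not depend on it. Cut the first arm into \emph{windows} $V_i=\{\sP_t:iM\le t<(i+1)M\}$, $i\ge0$.

\subsection{Patches}

The \emph{patch} $\A_i$ is the list of outcomes of the ball exploration of radius $\ell$ from $V_i$ in $\Q^{(k)}$. Active corners are treated according to a fixed rule that ignores the lengths of untouched portions of the arms, for instance in order of discovery. The union of the revealed quadrangles is connected. All its vertices are within distance $\ell+2$ of $V_i$, and no vertex within distance $\ell$ of $V_i$ lies on a remaining hole. The product of the probabilities \eqref{e:step} telescopes, so that each possible value $\pa$ satisfies
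\begin{equation}\label{e:gibbs}
\P(\A_i=\pa)=\Big(\frac38\Big)^{\#\text{quadrangles}}\Big(\frac29\Big)^{\#\text{$2$-gons found empty}}\prod_{\text{remaining finite holes}}w(\text{perimeter}).
\end{equation}

The touched vertices and $o$ cut each arm into one infinite ray and finitely many finite paths, which we call \emph{gaps}. A gap $\gamma$ is \emph{long} if its length $|\gamma|$ is at least $M$, and its \emph{excess} is then $m_\gamma=\lfloor|\gamma|/M\rfloor-1$. A patch is \emph{reduced} if all its gaps are shorter than $2M$.

Given a value $\pa$ of $\A_i$, shorten each long gap $\gamma$ by $Mm_\gamma$ edges. This moves $V_i$ to a window $V_{i'}$ and keeps all perimeters even. No vertex inside a gap is ever touched or active. The exploration can therefore be replayed step by step, with the same quadrangles attached to the corresponding corners. We obtain a possible value $\pa'$ of $\A_{i'}$, which is reduced. The map
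\begin{equation}\label{e:inj}
(i,\pa)\longmapsto\big(i',\pa',(m_\gamma)\big)
\end{equation}
is injective, and $i'=0$ if $i=0$.

Let $\Lambda$ be the largest $t$ such that some $\sP^a_t$ is touched, and let $\Pi$ be the total perimeter of the finite holes bordering a long gap. The \emph{size} of the patch is $\sigma=1+(\Lambda+\Pi)/M$. Each arm has at most $\sigma$ long gaps, and $\sigma(\A_i)\ge i$. The next lemma is proved in Section \ref{s:size}.

\begin{lemma}[Reduced patches are small]\label{l:size}
For every $b>0$ there is $K$, depending only on $b$ and $k$, such that
\[
\sup_{\ell\ge1}\ \sum_{i\ge0}\E\big[e^{b\sigma(\A_i)};\ \A_i\text{ is reduced}\big]<\infty .
\]
\end{lemma}

\subsection{The cost of a gap}

To a patch we associate a multigraph $\Gamma$. Its vertices are the finite holes and one vertex $\infty$ standing for all the infinite holes. Each long gap is an edge joining the holes on its two sides. The patch \emph{encircles} $o$ if $o$ is untouched, every arm begins with a long gap, and the $k$ holes with a corner at $o$ are not connected to $\infty$ in $\Gamma$.

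\begin{proposition}\label{p:surgery}
If $\pa$ touches or encircles $o$, then
\[
\P(\A_i=\pa)\le e^{C\sigma(\pa')}\,\P(\A_{i'}=\pa')\prod_{\gamma\text{ long}}(1+m_\gamma)^{-5/2}.
\]
\end{proposition}

\begin{proof}
We first assign to each long gap a finite hole that it borders, so that no hole is used twice.

Add a point at infinity to the plane. A cycle of $\Gamma$, possibly a loop, yields a Jordan curve on the sphere. It runs through the interiors of the holes of the cycle, crosses each gap of the cycle exactly once, and passes through infinity if the cycle does. The endpoints of each of these gaps lie on opposite sides of the curve. The revealed quadrangles form a connected set avoiding the curve, so each gap of the cycle has an untouched endpoint. That endpoint must be $o$.

If $o$ is touched, $\Gamma$ is therefore a forest. Root each tree, choosing $\infty$ as a root, and assign to each edge its endpoint farther from the root.

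If the patch encircles $o$, let $D_a\subset\HH_a$ be the hole with a corner at $o$. These $k$ holes are distinct and finite, and the initial gaps of the arms join them cyclically. Since no cycle contains any other gap, deleting the initial gaps leaves a forest in which $D_1,\dots,D_k,\infty$ lie in different trees. Root the forest so that these vertices are roots, and proceed as before. Finally assign $D_a$ to the initial gap of the $a$-th arm.

Now compare \eqref{e:gibbs} for $\pa$ and $\pa'$. The ratio is $\prod w(p)/w(p')$, where $p\ge p'$ are the perimeters of corresponding holes. Every factor is at most $1$. The hole assigned to $\gamma$ has $p\ge M(1+m_\gamma)$, so its factor is at most
\[
C(p'/M)^{5/2}(1+m_\gamma)^{-5/2}\le Ce^{5p'/(2M)}(1+m_\gamma)^{-5/2}.
\]
There are at most $k\sigma(\pa')$ assigned holes, and their perimeters $p'$ add up to at most $M\sigma(\pa')$.
\end{proof}

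\begin{proposition}\label{p:main}
There is $K=K(k)$ such that, for all $\ell,r\ge1$ and $u\ge0$,
\begin{gather}
\P(d(V_0,V_u)\le\ell)\le C(1+u)^{-5/2},\label{e:ret}\\
\sum_{i\ge0}\P\big(\A_i\text{ encircles $o$ and touches no vertex at distance $<r$ from }o\big)\le C(\ell/r)^{3k}.\label{e:enc}
\end{gather}
\end{proposition}

\begin{proof}
We use \eqref{e:inj} and Proposition \ref{p:surgery}, summing first over the excesses for a fixed reduced patch $\pa'$ of size $\sigma$.

The patch $\A_0$ always touches $o$. If it touches $V_u$, there are $u',g\le\sigma$ such that the excesses of the first $g$ long gaps of the first arm add up to $u-u'$. We have
\[
\sum_{m+m'=n}(1+m)^{-5/2}(1+m')^{-5/2}\le C(1+n)^{-5/2}.
\]
By induction, the sum of $\prod(1+m_\gamma)^{-5/2}$ under this constraint is at most $e^{C\sigma}(1+u-u')^{-5/2}$. Since $1+u\le(1+\sigma)(1+u-u')$, summing over $u'$ and $g$ gives at most $e^{C\sigma}(1+u)^{-5/2}$.

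For \eqref{e:enc}, condition on an encircling patch. The holes $D_1,\dots,D_k$ are independent. Inside $D_a$, the two ends of the initial gap $\gamma$ of the $a$-th arm must be at distance at least $r$. By Lemma \ref{l:dist} this has probability at most $C\exp(-cr^2/(M(2+m_\gamma)))$. Each initial gap thus contributes
\[
C\sum_{m\ge0}(1+m)^{-5/2}\exp\Big(-\frac{cr^2}{M(2+m)}\Big)\le C\Big(\frac M{r^2}\Big)^{3/2},
\]
and the other long gaps together contribute at most $e^{C\sigma}$.

In both cases it remains to sum $e^{b\sigma(\pa')}\P(\A_{i'}=\pa')$ over $i'$ and reduced $\pa'$, where $b$ depends only on $k$. Choose $K$ by Lemma \ref{l:size}.
\end{proof}

\subsection{Lemma \ref{l:size}: the size of a reduced patch}\label{s:size}

\begin{proof}[Proof of Lemma \ref{l:size}]
We bound $\Lambda$ first. Consider a segment $J$ of an arm, with $4M$ edges and avoiding $o$. Let $J^\circ$ be its middle part of $2M$ edges. Suppose some exploration has left $J$ untouched, so that each side of $J$ borders a single hole. To \emph{test} $J$ is to try to build $\ell+3$ fences around $J^\circ$, on both sides, as in Section \ref{s:fences}. The test succeeds if the run is not abandoned. In that case every arm vertex within distance $\ell+2$ of $J^\circ$ belongs to $J$.

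Put $\delta=K^{-1/5}$. In two independent half-planes, Lemma \ref{l:fence} shows that $D,S^*\le\delta M$ except with probability $CK^{-1/2}\delta^{-3/2}=C\delta$. The actual holes have perimeter at least $M$, and such a run increases each perimeter by at most $2\delta M$. As $w$ is decreasing, \eqref{e:wh} shows that \eqref{e:RN} is at least $1-C\delta$. Whatever the past, the test therefore fails with probability at most $\eta=CK^{-1/5}$.

Fix $i$, an arm and $s\ge3$. The first $5Ms$ steps of the arm contain $s$ vertex-disjoint segments as above, and at least $s-2$ of them avoid $V_i$. In an exploration separate from that of $\A_i$, test these segments in turn, skipping any that has been touched. A test touches at most two arm vertices outside its own segment, namely two corners of the quadrangle on which it is abandoned. So at least $(s-2)/3$ tests are made.

If one of them succeeds, then $\A_i$ does not touch the corresponding $J^\circ$. If $\A_i$ also touches this arm at a time $t\ge5Ms$, then $J^\circ$ lies in a gap and $\A_i$ is not reduced. Hence
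\begin{equation}\label{e:L}
\P(\A_i\text{ is reduced},\ \Lambda\ge5Ms)\le k\eta^{(s-2)/3}.
\end{equation}

We turn to $\Pi$. In the exploration of $\A_i$, track the $k$ half-planes with threshold $M$. A hole bordering a long gap is tracked, because all its ancestors border that gap too. At any time $S=X-Y$, where $X$ counts the sides of revealed quadrangles lying on tracked holes, and $Y$ counts the original boundary edges of the $\HH_a$ that no longer lie on tracked holes.

Put $x=5Ms$ and suppose $\Lambda\le x$. Then $Y\le2kx$ throughout. As long as $S<x$ we have $X\le(2k+1)x$, and the number of active corners in tracked holes is at most $X+k(2x+1)\le6kx$. If $S$ never reaches $x$, then $\Pi\le X+2kx\le(4k+1)x$. Lemma \ref{l:per} applies with $B=6kx$ and $\rho=\ell+1$ once $K\ge(24\kappa k)^2$. It gives
\begin{equation}\label{e:Pi}
\P\big(\Lambda\le x,\ \Pi>(4k+1)x\big)\le e^{-cKs}.
\end{equation}

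By \eqref{e:L} and \eqref{e:Pi}, the probability that $\A_i$ is reduced and $\sigma>31ks$ is at most $k\eta^{(s-2)/3}+e^{-cKs}$. For large $K$, the expectation $\E[e^{(b+1)\sigma};\A_i\text{ is reduced}]$ is thus bounded uniformly in $i$ and $\ell$. Since $e^{b\sigma}\le e^{-i}e^{(b+1)\sigma}$, we may sum over $i$.
\end{proof}

\section{Displacement of the arms}

\subsection{Building a bridge}

The polynomial lower bounds rest on the following construction.

\begin{lemma}\label{l:bridge}
Consider a half-plane with boundary $(x_i)$ and integers $1\le m\le U\le N$ with $m\le N/100$. For $0\le u\le U$, let $Y_u\subset[2N,8N]$ be a set of at least $b$ integers. There is an exploration such that:
\begin{itemize}
\item[(a)] With probability at least $cU\sqrt m\,bN^{-5/2}$, the final boundary of the infinite hole consists of the ray ending at $x_{-u}$, a path of at most $m+2$ edges, and the ray starting at $x_y$, for some $u\le U$ and $y\in Y_u$.
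\item[(b)] Its perimeter variation is at most $N$. For $\lambda\ge1$, it touches some $x_i$ with $|i|>\lambda N$ with probability at most $C\lambda^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
After $t$ steps, let $S_t$ be the accumulated perimeter variation. Let $u_t$ be the largest $u\ge0$ such that $x_{-u}$ is touched, or $0$ if there is none. Peel next the edge of the infinite hole that starts $m$ edges to the right of $x_{-u_t}$. Let $\tau$ be the first time that $u_t>U$ or $|S_t|>N/4$. We stop at time $\min(\tau,T)$, where $T=\lceil\delta U\sqrt m\rceil$.

By (F1), the increments of $u_t$ have conditional mean at most $Cm^{-1/2}$, so $\P(u_{T-1}>U)\le C\delta$. The process $S_t$ is a centred random walk. Truncating its steps at $N$ and using Kolmogorov's inequality gives
\[
\P\Big(\max_{t<T}|S_t|>N/4\Big)\le C(T-1)N^{-3/2}\le C\delta .
\]
Fix $\delta$ so small that $\P(\tau\ge T)\ge1/2$.

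No $x_i$ with $i\ge N$ is touched before time $\tau$. Indeed, the boundary path from $x_{-u_t}$ to $x_N$ has length $N+u_t+S_t\ge3N/4$, so reaching $x_N$ would lower $S$ by more than $N/2$.

Let $t\le T$. On $\{\tau\ge t\}$ and for each $y\in Y_{u_{t-1}}$, consider the outcome of step $t$ with one corner at $x_y$ and one new vertex. It cuts off a disk of perimeter at most $10N$, so it has probability at least $cN^{-5/2}$. It realises the event in (a) and forces $\tau=t$. Summing these disjoint events over $t$ and $y$ proves (a).

The final variation is at most $N/4+2$. For $\lambda\ge3$, touching beyond $\lambda N$ requires one of at most $T\le CN^{3/2}$ steps to cut off at least $(\lambda-2)N$ edges. So (b) follows from (F1).
\end{proof}

\subsection{Proof of Theorem \ref{t:disp}}

(i) We may take $r$ to be an integer. The first upper bound is \eqref{e:ret} with $\ell=r$ and $u=\lfloor n/M\rfloor$. The second follows by summing over $u\ge\lfloor n/M\rfloor$.

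We prove the lower bounds for the distance inside $\HH_k$, whose right ray is the first arm. This distance is at least $d$. Let $m=\lfloor\varepsilon r^2\rfloor$ and $N=\lfloor n/4\rfloor$, with $\varepsilon$ a small constant. Suppose $m\ge1$. Apply Lemma \ref{l:bridge} with $x_0=\sP_m$ and $U=m$, aiming at the vertices $\sP_t$ with $n-m<t\le n$. With probability at least $c(m/n)^{5/2}$, the vertices $o$ and $\sP_n$ end up at most $5m$ edges apart on the boundary of a half-plane. For small $\varepsilon$, Lemma \ref{l:dist} then puts them within distance $r$ with conditional probability at least $1/2$.

Taking instead $Y_u=[5N,6N]\cap\mathbb Z$ gives the lower bound $c(m/n)^{3/2}$ for $\last(r)$. If $m=0$, then $r$ is bounded. For each $t\ge2$, peeling the edge $\sP_0\sP_1$ gives one corner at $\sP_t$ and one new vertex with probability at least $ct^{-5/2}$. These events are disjoint and imply that $\sP_t$ is within distance $2$ of $o$, which yields both lower bounds.

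\medskip
(ii) The upper bound is Lemma \ref{l:dist}. For the lower bound, build fences in $\Q^{(k)}$ starting from $\{o\}$, in batches of $\rho=\lfloor\varepsilon n/r\rfloor\ge1$ stages. By the first bound of Lemma \ref{l:fence}, which does not involve $L$, each batch advances the rays by at most $C\rho^2$ with conditional probability at least $1/2$. If this happens for the first $\lceil r/\rho\rceil$ batches, the total advance is at most $2Cr\rho\le n$ for small $\varepsilon$. Then $\sP_n$ still lies on an infinite hole, so $d(o,\sP_n)\ge r$. This has probability at least $2^{-\lceil r/\rho\rceil}\ge e^{-Cr^2/n}$.

\medskip
(iii) By (i), $\P(\last(2^{j+1})\ge\varepsilon4^j/f(2^j)^2)\le C\varepsilon^{-3/2}f(2^j)^3$. The convergent case follows from the Borel--Cantelli lemma and monotonicity.

Suppose the series diverges. Let $E_j$ be the event that some $\sP_t$ with $t\ge16^j/f(4^j)^2$ is within distance $4^j$ of $o$ inside $\HH_k$. It is determined by the ball exploration of radius $4^j$ from $o$ in $\HH_k$. After this exploration, the last touched vertex of the arm is within distance $4^j+2$ of $o$, and the rest of the arm borders a fresh half-plane. Apply the lower bound proved in (i) inside this half-plane, with radius $4^j$. It shows that $E_{j+1}$ has conditional probability at least $cf(4^{j+1})^3$. By the conditional Borel--Cantelli lemma, infinitely many $E_j$ occur, so the $\limsup$ is at least $1$. Replacing $f$ by $\varepsilon f$ shows that it is infinite. \qed

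\section{Bottlenecks and singularity}

\subsection{Proof of Theorem \ref{t:neck}: bottlenecks are rare}

We may assume that $\rho\ge1$ and $r\ge100\rho$ are integers. Take $\ell=2\rho$, $M=K\ell^2$ and $R=\lceil r^2(r/\rho)^{2k}\rceil$. Let $G$ be the event that
\begin{itemize}
\item $\last(r)<R$, and
\item each window $V_i$ with $iM<R$, and the first $M$ steps of each arm, have diameter at most $r/8$.
\end{itemize}
The second condition concerns at most $C(r/\rho)^{2k+2}$ segments. By Theorem \ref{t:disp}(i), and by Lemma \ref{l:dist} with $q=5k+2$, we have $\P(G^c)\le C(\rho/r)^{3k}$.

Suppose that $G$ holds, and that a ball of radius $\rho$ centred at distance at least $r$ from $o$ is separating. This ball meets every arm. In particular it meets some window $V_i$, and it then lies within distance $\ell$ of $V_i$. Whether or not $iM<R$, we have $d(o,V_i)\ge r-\rho-r/8$. Every vertex touched by $\A_i$ is therefore at distance at least $r/2$ from $o$, and every arm begins with a long gap.

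If a hole at $o$ were connected to $\infty$ in $\Gamma$, we could go from $o$ to infinity along boundaries of holes. Such a path stays at distance more than $\ell$ from $V_i$, so it would avoid the separating ball. Thus $\A_i$ encircles $o$. Now \eqref{e:enc} gives $\P(\neck(r)\le\rho)\le C(\rho/r)^{3k}$.

Since $\neck$ is nondecreasing, the Borel--Cantelli lemma along $r=2^j$ gives the convergent case of (ii).

\subsection{Proof of Theorem \ref{t:neck}: bottlenecks occur}\label{s:occur}

After any exploration of $\Q^{(k)}$, choose on each arm a vertex beyond which nothing is touched. The $k$ boundary arcs of the infinite holes between these vertices form a fence in the sense of Section \ref{s:fences}, and this fence is a separating set. Its \emph{width} is the largest length of its arcs.

\begin{lemma}\label{l:round}
Start from a fence of width at most $n$, and let $1\le m\le n$. There is an exploration, called a \emph{round}, which ends with a fence at distance at least $\sqrt n$ from $o$. The final width is at most $5m$ with probability at least $c(m/n)^{3k/2}$. For $\lambda\ge1$, it exceeds $\lambda n$ with probability at most $C\lambda^{-1/2}$.
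\end{lemma}

\begin{proof}
Build $\lceil\sqrt n\rceil$ fences, which ensures the claim about the distance. By Lemma \ref{l:fence}, the width now exceeds $\lambda n$ with probability at most $C\lambda^{-1/2}$. Choose an integer constant $C_4\ge100$ such that the width is at most $N=C_4n$ with probability at least $1/2$. If it is larger, end the round.

Otherwise, measure positions on the arms from the current fence. Apply Lemma \ref{l:bridge} in the infinite holes of $\HH_1,\dots,\HH_k$ in turn, stopping at the first failure, with the following choices.
\begin{itemize}
\item In $\HH_1$, place $x_0$ at position $2N$ on the first arm and take $U=N$. Put $s_1=2N+u$.
\item In $\HH_a$ with $a\ge2$, place $x_0$ at the position $s_a$ where the previous bridge landed on arm $a$, and take $U=m$.
\item For $a<k$, aim at the positions $[2N,3N]$ of arm $a+1$. For $a=k$, aim at the positions $[s_1,s_1+m]$ of the first arm.
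\end{itemize}
The targets always lie between $2N$ and $8N$ edges to the right of $x_0$. The values of $U$ have product $Nm^{k-1}$, and those of $b$ have product at least $N^{k-1}m$. So all $k$ bridges are built with probability at least $c(m/N)^{3k/2}$. The fence through the positions $s_a+m$ then has width at most $3m+2\le5m$.

After a failure, take the fence through the last touched vertex of each arm. The tail bound on its width follows from Lemma \ref{l:bridge}(b).
\end{proof}

Call a round successful if the final width is at most $5m$. By Lemma \ref{l:dist}, given a successful round, the final fence lies within distance $C_5\sqrt m$ of one of its vertices with probability at least $1/2$. In that case
\begin{equation}\label{e:neck}
\neck(\sqrt n)\le C_5\sqrt m .
\end{equation}
One round started from $\{o\}$, with $n=\lceil r^2\rceil$ and $m=\lfloor(\rho/C_5)^2\rfloor$, gives the lower bound in (i).

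Now suppose $\sum_jf(2^j)^{3k}=\infty$. Perform rounds one after another, revealing the contents of the finite holes after each. Let $n_0=1$, and let $n_{j+1}$ be the maximum of $4n_j$ and the width at the end of round $j$. Use $m_j=\lceil n_jf(\sqrt{n_j})^2\rceil$.

By Lemma \ref{l:round}, the variables $\log(n_{j+1}/n_j)$ are dominated by i.i.d.\ variables with finite mean. So $n_j\le e^{Cj}$ for all large $j$, and $\sum_jf(\sqrt{n_j})^{3k}=\infty$ almost surely. The rounds with $n_jf(\sqrt{n_j})^2<1$ contribute a finite amount to this sum. By the conditional Borel--Cantelli lemma, infinitely many of the other rounds are successful.

Fix $r_0$, and let $E$ be the event that $\neck(r)\le2C_5rf(r)$ for some $r\ge r_0$. By \eqref{e:neck}, the conditional probability of $E$ is at least $1/2$ at the end of infinitely many rounds. The rounds eventually reveal the whole lattice, so L\'evy's zero--one law gives $\P(E)=1$. As $r_0$ is arbitrary and $f$ may be replaced by $\varepsilon f$, this proves (ii). \qed

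\subsection{Bottlenecks in the UIPQ}

For the UIPQ we need only a one-sided statement, which is a discrete counterpart of part of Riera's results \cite{R}.

\begin{proposition}\label{p:uipq}
Almost surely $\beta(\Q_\infty)\ge1/2$.
\end{proposition}

\begin{proof}
Open the root edge, so that $\Q_\infty$ becomes a plane of perimeter $2$. Explore it in stages, filling in finite holes at once. Each stage activates the whole boundary of the infinite hole and lasts until that hole has no active corner. The boundary is always a separating set, and after $s$ complete stages it is at distance at least $s$ from $o$.

By \eqref{e:step}, the perimeter is a Markov chain that moves from $p$ to $p+2-j$ with probability $\nu(j)h(p+2-j)/h(p)$, where $h=0$ on the nonpositive integers. Its upward steps equal $2$, so it first reaches each even level $p$ at a finite time $\tau_p$.

Let $p=4^j$ and $m=2\lfloor p/j\rfloor$, with $j$ large. Apply Lemma \ref{l:per} from time $\tau_p$ with $x=p$ and $B=2p$, counting the rest of the current stage as a stage. For a small constant $\delta$, it shows that at least $\delta\sqrt p$ stages are completed by time $\tau_{2p}$, with conditional probability at least $1/2$.

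The transition probabilities add up to $1$, that is, $\sum_i\nu(i)h(y+2-i)=h(y)$ for even $y\ge2$. Hence $g(y)=h(y-m)/h(y)$, evaluated along the chain, is a martingale until the chain falls to $m$ or below, where $g$ vanishes. By optional stopping and \eqref{e:wh}, such a fall occurs between $\tau_{2p}$ and $\tau_{4p}$ with conditional probability
\[
1-\frac{g(2p)}{g(4p)}\sim\frac m{8p}\sim\frac1{4j}.
\]
By the conditional Borel--Cantelli lemma, there are infinitely many $j$ for which the boundary is at some time both of length at most $m$ and at distance at least $\delta2^j$ from $o$. At the first such time, Lemma \ref{l:dist} shows that
\[
\neck(\delta2^j)\le C2^j/\sqrt j
\]
with conditional probability at least $1/2$. As in Section \ref{s:occur}, L\'evy's zero--one law implies that this inequality holds for infinitely many $j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sing}}

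Let $\varphi:G\to G'$ be a quasi-isometry with quasi-inverse $\psi$, and let $o,o'$ be arbitrary origins. Suppose the ball of radius $\rho$ around $v$ is separating in $G$. Take an infinite self-avoiding path $(y_t)$ from $o'$ in $G'$, and join $o,\psi(y_0),\psi(y_1),\dots$ by geodesics. These have bounded length and form a walk that tends to infinity. The walk contains an infinite self-avoiding path from $o$, so it meets the ball.

It follows that $(y_t)$ comes within distance $a(\rho+1)$ of $\varphi(v)$, where $a$ depends only on $\varphi$, $\psi$ and the origins. Increasing $a$ if necessary, we also have $d(o',\varphi(v))\ge d(o,v)/a-a$. Therefore
\[
\neck_{G'}(r/a-a)\le a\big(\neck_G(r)+1\big).
\]
This gives $\beta(G')\ge\beta(G)$, and equality follows by symmetry. Taking $\varphi$ to be the identity shows that the origin plays no role.

Theorem \ref{t:neck}(ii) with $f(r)=(1+\log r)^{-\alpha}$ gives $\beta(\Q^{(k)})=1/(3k)$. By Proposition \ref{p:uipq}, the laws in the theorem are therefore carried by the pairwise disjoint, quasi-isometry invariant events $\{\beta\ge1/2\}$ and $\{\beta=1/(3k)\}$, $k\ge1$. \qed

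\section{Open problems}

Our estimates are sharp only up to constants, and they do not identify the limit law of the displacement, which exists for $k=1,2$ by \cite{GM1}.

\begin{open}
Can the limit law of $d(o,\sP_n)/\sqrt n$ be computed? Is its mass on $[0,\varepsilon]$ asymptotic to a constant times $\varepsilon^5$?
\end{open}

The invariant $\beta$ relies on rare scales, so it is a slow way of telling the lattices apart.

\begin{open}
For $k\ne k'$, how fast does the total variation distance between the undecorated balls of radius $r$ in $\Q^{(k)}$ and $\Q^{(k')}$ tend to $1$?
\end{open}

\end{document}
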